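# Necessary and sufficient conditions for the capacity estimate for thin annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björn, Björn and Lehrbäck proved that the $p$-capacity of thin annuli in a metric measure space has the Euclidean order of magnitude, assuming a 1-Poincaré inequality and the 1-annular decay property. We replace both hypotheses by necessary and sufficient conditions, in every doubling space with a $q$-Poincaré inequality. In a length space, the estimate for any given $p\ge q$ is equivalent to a two-sided estimate for the measure of annuli. With no annular decay at all, we prove the estimate outside a small set of radii and find the exact asymptotics at almost every radius. We also answer two questions from their paper.

## 1. Introduction

Let $(X,d,\mu)$ be a metric space with a complete Borel measure that is positive and finite on balls. The space $X$ need not be complete. Fix $x_0\in X$ and write
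$$\rho=d(\cdot,x_0),\qquad B_r=\{\rho<r\},\qquad A(r,R)=B_R\setminus B_r,\qquad P(R)=\frac{\mu(B_R)}R .$$
For $1\le p<\infty$ let
$$C_p(r,R)=\operatorname{cap}_p(B_r,B_R)=\inf_u\int_X g_u^p\,d\mu .$$
Here $g_u$ is the minimal $p$-weak upper gradient. The infimum is over the *admissible* functions, that is, those $u\in N^{1,p}(X)$ with $0\le u\le1$, $u=1$ on $B_r$ and $u=0$ off $B_R$.

A pair $(r,R)$ is *thin* if $0<R/2\le r<R$. We always write $\delta=R-r$. We study the estimate
$$C_p(r,R)\simeq \delta^{1-p}P(R)=\Big(1-\frac rR\Big)^{1-p}\frac{\mu(B_R)}{R^p}\tag{$E_p$}$$
for thin pairs.

### Previous results

The main theorem of Björn, Björn and Lehrbäck [3, Theorem 1.3] gives $(E_p)$ for all $p\ge1$ and $R\le\frac13\operatorname{diam}X$. It assumes a global 1-Poincaré inequality and, at every centre, the 1-annular decay property
$$\mu(A(r,R))\lesssim\delta P(R).\tag{AD}$$
Their Theorem 4.3 is a version with hypotheses at $x_0$ only. If the 1-Poincaré inequality is replaced by a $q$-Poincaré inequality with $1<q<p$, their Theorem 4.1 gives a lower bound with the weaker exponent $1-p/q$ in place of $1-p$.

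They also prove a second estimate [3, Theorem 4.4]:
$$C_p(r,R)\simeq\delta^{-p}\mu(A(r,R)).\tag{$N_p$}$$
For this they assume doubling, a $p$-Poincaré inequality and a *corkscrew condition*: for every $x\in A(r,R)$, both $B(x,2\delta)\cap B_r$ and $B(x,2\delta)\setminus B_R$ contain a ball of radius comparable to $\delta$.

To my knowledge these sufficient conditions are the best known. The later estimates in [4] concern $2r\le R$. Agarwal [1] treats thin annuli for nonlocal fractional capacities, assuming two-sided annular decay. Vergara [12] gives coarea upper bounds for level-set condensers in $\mathbf R^n$.

### New results

**Convention.** Fix $R_0$ with $0<R_0\le\sup_X\rho$; the value $R_0=\infty$ is allowed. A condition on thin pairs *holds* if, for each $\theta\in(0,1)$, it holds for all thin pairs with $R\le\theta R_0$, with constants independent of $r$ and $R$. The choice $R_0=\frac12\operatorname{diam}X$, $\theta=\frac23$ gives the range in [3].

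Let $\operatorname{Lip}f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, so that $\operatorname{Lip}\rho\le1$. Put
$$D_{r,R}(x)=\operatorname{dist}(x,B_r)+\operatorname{dist}(x,X\setminus B_R),$$
and note that $D_{r,R}\ge\delta$. We use three conditions, which involve only the metric and the measure:
$$\int_{A(r,R)}(\operatorname{Lip}\rho)^q\,d\mu\lesssim\delta P(R),\tag{$S_q$}$$
$$\mu(\{D_{r,R}\le K\delta\})\gtrsim\delta P(R)\quad\text{for some constant }K,\tag{Cr}$$
$$\mu(A(r,R))\simeq\delta P(R).\tag{V}$$
Condition $(S_q)$ weakens (AD) by discounting the places where $\rho$ has small slope. The *crossing condition* (Cr) asks that enough points lie close to both sides of the annulus.

If $\mu$ is doubling, we fix $Q$ such that $\mu(B(x,t))\gtrsim(t/s)^Q\mu(B(x,s))$ for all $x$ and $0<t\le s$.

**Theorem A.** *Let $\mu$ be doubling and let $X$ support a $q$-Poincaré inequality, $1\le q<\infty$.*

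1. *The following are equivalent.*
   - (a) *$(E_p)$ holds for every $p\ge q$.*
   - (b) *The upper bound in $(E_q)$ holds, and the lower bound in $(E_p)$ holds for some $p>\max\{q,Q\}$.*
   - (c) *$(S_q)$ and* (Cr) *hold.*
2. *Suppose that* (AD) *holds. Then, for each $p\ge q$, $(E_p)$ is equivalent to* (Cr)*. Moreover, the lower bound in $(E_p)$ for any one $p\ge1$ implies* (Cr)*.*
3. *Suppose that $X$ is a length space. Then, for each $p\ge q$, $(E_p)$ is equivalent to* (V)*.*

All implications are quantitative, so hypotheses that are uniform in $x_0$ give conclusions that are uniform in $x_0$.

The main theorem of [3] is a special case. Indeed, global annular decay implies doubling. When $q=1$, the lower bound in $(E_1)$ is automatic by Lemma 2(i) below. Part 2 then gives $(E_p)$ for all $p\ge1$. Examples 1–3 satisfy the conditions of Theorem A but not the hypotheses of Theorems 1.3, 4.3 or 4.4 of [3].

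The second estimate of [3] can also be characterized.

**Theorem B.** *Let $\mu$ be doubling, let $X$ support a $q$-Poincaré inequality, and let $p\ge q$. Then $(N_p)$ holds if and only if*
$$\mu(\{D_{r,R}\le K\delta\})\gtrsim\mu(A(r,R))\quad\text{for some constant }K.\tag{1}$$
*If $X$ is a length space, this is also equivalent to*
$$\mu(A(r,R))\lesssim\mu(A(R-\delta/2,R)).\tag{2}$$

The next theorem shows that for most radii neither hypothesis of [3] is needed.

**Theorem C.** *Let $1<p<\infty$, with no further assumption on $X$.*

1. *Put $\Phi(t)=\int_{B_t}g_\rho^p\,d\mu$. For almost every $R>0$,*
$$\lim_{r\uparrow R}(R-r)^{p-1}C_p(r,R)=\Phi'(R).$$
2. *Let $T>0$ and $0<\varepsilon<1$. There is a set $N$ of Lebesgue outer measure at most $\varepsilon T$ such that every thin pair with $R\in[T,2T]\setminus N$ satisfies*
$$\Big(\frac{\varepsilon T}{10}\Big)^{p-1}C_p(T/2,2T)\le\delta^{p-1}C_p(r,R)\le\frac{10\,\mu(B_{2T})}{\varepsilon T}.\tag{3}$$
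3. *Suppose also that doubling and the $p$-Poincaré inequality hold for balls centred at $x_0$, and that $\mu(B_{2\tau T})\ge\gamma\mu(B_{2T})$ for some constants $\tau,\gamma>1$. Then the same pairs satisfy*
$$\varepsilon^{p-1}\delta^{1-p}P(R)\lesssim C_p(r,R)\lesssim\varepsilon^{-1}\delta^{1-p}P(R).$$

The powers of $\varepsilon$ are optimal, and part 1 fails for $p=1$ (Example 6).

In a complete doubling space with a $p$-Poincaré inequality, $p>1$, Cheeger [5] proved that $g_f=\operatorname{Lip}f$ a.e. for Lipschitz $f$. If such a space is a length space, then $\operatorname{Lip}\rho=1$, so the limit in part 1 is exactly $\frac{d}{dR}\mu(B_R)$.

Proposition 5 and Example 5 answer two questions left open in [3].

## 2. Tools

We write $h_U$ for the $\mu$-average of $h$ over $U$. The $q$-Poincaré inequality says that
$$(|u-u_U|)_U\le Cs\,\big((g^q)_{\lambda U}\big)^{1/q}$$
for all balls $U$ of radius $s$, all integrable $u$ and all $q$-weak upper gradients $g$ of $u$. We use the following standard facts; see [2, 10].

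**(F1)** If $u,v\in N^{1,p}_{\rm loc}(X)$, then $g_u=g_v$ a.e. on $\{u=v\}$. In particular, an admissible function has $g_u=0$ a.e. outside $A(r,R)$. If $f$ is locally Lipschitz, then $\operatorname{Lip}f$ is an upper gradient of $f$.

**(F2)** Suppose that real-valued functions $f_k$ converge pointwise to a real-valued $f$, and that they have $p$-weak upper gradients converging to $G$ in $L^p$. Then $G$ is a $p$-weak upper gradient of $f$. This follows from Fuglede's lemma.

**(F3)** Let $\mu$ be doubling. Balls of radius $Ls$ centred at an $s$-separated set have overlap bounded in terms of $L$ and the doubling constant. The Lebesgue differentiation theorem holds. The Hardy–Littlewood maximal operator $M$ is bounded on $L^t$ for $t>1$.

**(F4)** A doubling space with a $q$-Poincaré inequality is connected. For each $p\ge q$ it satisfies, after enlarging $\lambda$,
$$\int_U|u-u_U|^p\,d\mu\lesssim s^p\int_{\lambda U}g_u^p\,d\mu,\qquad u\in N^{1,p}(X).$$
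See [7, Theorem 5.1] or [2, Chapter 4].

Suppose that $u=1$ on $E\subset U$ and $u=0$ on $F\subset U$. Then $|u-u_U|\ge\frac12$ on one of these two sets, so (F4) gives
$$\min\{\mu(E),\mu(F)\}\lesssim s^p\int_{\lambda U}g_u^p\,d\mu.\tag{4}$$

## 3. Capacity bounds

The function
$$w_{r,R}=\min\{1,(R-\rho)_+/\delta\}$$
is admissible. By (F1), its minimal weak upper gradient is $\delta^{-1}g_\rho\chi_{A(r,R)}$. Hence, in any space,
$$\delta^pC_p(r,R)\le\int_{A(r,R)}g_\rho^p\,d\mu\le\int_{A(r,R)}(\operatorname{Lip}\rho)^p\,d\mu\le\mu(A(r,R)).\tag{5}$$
A second test function detects the crossing condition.

**Lemma 1.** *Let $X\setminus B_R\ne\emptyset$ and $D=D_{r,R}$. For $p\ge1$, $0\le t<p$ and $K\ge1$,*
$$\delta^pC_p(r,R)\le\mu(\{D\le K\delta\})+K^{t-p}\int_{A(r,R)}(\delta/D)^t\,d\mu .$$

*Proof.* Put $a=\operatorname{dist}(\cdot,B_r)$, $b=\operatorname{dist}(\cdot,X\setminus B_R)$ and $v=b/D$. Then
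$$|v(y)-v(x)|=\frac{|a(x)(b(y)-b(x))-b(x)(a(y)-a(x))|}{D(x)D(y)}\le\frac{d(x,y)}{D(y)}.$$
So $v$ is Lipschitz and admissible, with $\operatorname{Lip}v\le1/D$. Therefore
$$\delta^pC_p(r,R)\le\int_{A(r,R)}(\delta/D)^p\,d\mu.$$
The integrand is at most $1$ everywhere, and at most $K^{t-p}(\delta/D)^t$ where $D>K\delta$. ∎

*From here to the end of Section 5, $\mu$ is doubling and $X$ supports a $q$-Poincaré inequality.*

Given $\theta\in(0,1)$, put
$$\kappa=\min\{\tfrac15,\tfrac12(1-\theta)\},\qquad\theta'=(1+\kappa)\theta<1.$$
Call a thin pair with $R\le\theta R_0$ *narrow* if $\delta\le\kappa R$. In that case the pairs $(r-\delta,R+\delta)$, $(r,R+\delta)$, $(R,R+\delta)$ and $(r-\delta,r)$ are all thin, with outer radius at most $\theta'R_0$.

**Lemma 2.** *Let $p\ge q$, and let $(r,R)$ be thin with $R\le\theta R_0$.*

(i) *$C_p(r,R)\gtrsim\mu(B_R)/R^p$, with a constant depending on $\theta$.*

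(ii) *If the pair is narrow and $K\ge1$, then, with a constant depending on $K$,*
$$\mu(\{D_{r-\delta,R+\delta}\le K\delta\})\lesssim\delta^pC_p(r,R).$$

(iii) *If $X$ is a length space, then*
$$\mu(A(R,R+\delta))\lesssim\delta^pC_p(r,R).$$

Part (i) is standard. The other parts adapt the covering argument of [3, Theorem 4.4]. Widening or shifting the annulus removes the need for a corkscrew condition. The step towards $x_0$ in (iii) is familiar from proofs of annular decay in length spaces [6].

*Proof.* Let $u$ be admissible for $(r,R)$.

(i) Since $X$ is connected and $(1+\kappa)R<\sup\rho$, there is $y$ with $\rho(y)=(1+\kappa)R$. Apply (4) with $U=B_{2R}$, $E=B_{R/2}$ and $F=B(y,\kappa R)$. By doubling, both $E$ and $F$ have measure $\gtrsim\mu(B_R)$.

(ii) Let $\{x_i\}$ be a maximal $\delta$-separated subset of $Z=\{D_{r-\delta,R+\delta}\le K\delta\}$. The balls $U_i=B(x_i,(K+2)\delta)$ cover $Z$. Choose $y_i\in B_{r-\delta}$ and $z_i\notin B_{R+\delta}$ at distance less than $(K+1)\delta$ from $x_i$. Then
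$$B(y_i,\delta)\subset U_i\cap B_r,\qquad B(z_i,\delta)\subset U_i\setminus B_R,$$
and both balls have measure $\gtrsim\mu(U_i)$. By (4),
$$\mu(U_i)\lesssim\delta^p\int_{\lambda U_i}g_u^p\,d\mu.$$
Sum over $i$, using bounded overlap.

(iii) Let $\{x_i\}$ be a maximal $\delta$-separated subset of $A(R,R+\delta)$, and put $U_i=B(x_i,4\delta)$. Since $\rho(x_i)<r+2\delta$, there is a curve from $x_0$ to $x_i$ of length less than $r+2\delta$. Let $y_i$ be its point at arc length $r-\delta/2$ from $x_0$. Then $\rho(y_i)\le r-\delta/2$ and $d(x_i,y_i)<3\delta$. Thus
$$E_i:=B(y_i,\delta/2)\subset U_i\cap B_r.$$
Put $F_i=U_i\setminus B_R$. By doubling, $\mu(F_i)\le\mu(U_i)\lesssim\mu(E_i)$, so (4) gives
$$\mu(F_i)\lesssim\delta^p\int_{\lambda U_i}g_u^p\,d\mu.$$
The sets $F_i$ cover $A(R,R+\delta)$. Sum over $i$, using bounded overlap. ∎

If the pair is not narrow, then $\delta\simeq R$. By (5) and Lemma 2(i),
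$$\delta^pC_p(r,R)\simeq\mu(A(r,R))\simeq\mu(B_R)\simeq\delta P(R),\qquad p\ge q.$$
**It therefore suffices to verify $(E_p)$, $(N_p)$ and (V) for narrow pairs.**

We also need the standard Morrey estimate.

**Lemma 3.** *Let $m>\max\{q,Q\}$. Let $f$ be continuous and integrable, with a $q$-weak upper gradient $G$. If $y,z$ lie in a ball $U$ of radius $s$, then*
$$|f(y)-f(z)|\lesssim s\,\big((G^m)_{3\lambda U}\big)^{1/m}.$$

*Proof.* Let $W_k=B(y,2^{1-k}s)$ for $k\ge0$. Then $U\subset W_0$, $\lambda W_k\subset3\lambda U$ and $f_{W_k}\to f(y)$. Doubling, the Poincaré inequality and Hölder's inequality give
$$|f(y)-f_U|\lesssim\sum_k2^{-k}s\big((G^m)_{\lambda W_k}\big)^{1/m}\lesssim s\big((G^m)_{3\lambda U}\big)^{1/m}\sum_k2^{-k(1-Q/m)}.$$
The series converges, and the same bound holds for $z$. ∎

## 4. The upper capacity bound is equivalent to $(S_q)$

**Proposition 4.** *The upper bound in $(E_q)$ holds if and only if $(S_q)$ holds.*

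*Proof.* Sufficiency of $(S_q)$ is (5). Conversely, assume the upper bound, and fix a thin pair with $R\le\theta R_0$. Let $f=\delta w_{r,R}$, which is 1-Lipschitz.

*Step 1: approximating $f$ by sums of admissible functions.* Put $t_j=r+j\delta/n$ for $0\le j\le n$. Each pair $(t_{j-1},t_j)$ is thin, and $P(t_j)\le2P(R)$. So it has an admissible function $u_j$ with
$$\int g_{u_j}^q\,d\mu\lesssim(\delta/n)^{1-q}P(R).$$
Let $f_n=(\delta/n)\sum_{j=1}^nu_j$. On $A(t_{j-1},t_j)$, both $f_n$ and $f$ take values in $[R-t_j,R-t_{j-1}]$. Outside $A(r,R)$ they agree. The gradients $g_{u_j}$ are supported on disjoint annuli. Hence
$$|f_n-f|\le\delta/n,\qquad\int g_{f_n}^q\,d\mu\lesssim\delta P(R).\tag{6}$$

*Step 2: discrete convolution.* When $q=1$ the gradients in (6) need not be weakly precompact, so we first smooth $f$.

For $0<s\le R$, let $\{x_i\}$ be a maximal $s$-separated subset of $X$, and put $U_i=B(x_i,s)$. Take the usual partition of unity by nonnegative $C/s$-Lipschitz functions $\varphi_i$ vanishing outside $2U_i$. Define
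$$f^s=\sum_if_{U_i}\varphi_i,\qquad G_s=\operatorname{Lip}f^s,\qquad m_i(h)=s^{-1}(|h-h_{4U_i}|)_{4U_i}.$$
Since $f$ is 1-Lipschitz, $|f^s-f|\le3s$ and $m_i(f)\le8$. For $x,y\in U_i$,
$$f^s(x)-f^s(y)=\sum_j(f_{U_j}-f_{4U_i})(\varphi_j(x)-\varphi_j(y)).$$
Only boundedly many $j$ contribute, and each of them has $U_j\subset4U_i$. So $f^s$ is locally Lipschitz, and $G_s\lesssim m_i(f)$ on $U_i$. In particular, the functions $G_s$ are uniformly bounded. They vanish outside $B_{5R}$.

The Poincaré inequality for $f_n$, bounded overlap and (6) give
$$\sum_i\mu(U_i)\,m_i(f_n)^q\lesssim\delta P(R).$$
Letting $n\to\infty$ and using Fatou's lemma, we obtain, uniformly in $s$,
$$\int G_s^q\,d\mu\lesssim\sum_i\mu(U_i)\,m_i(f)^q\lesssim\delta P(R).\tag{7}$$

*Step 3: passing to the limit.* Along some sequence $s_k\to0$, the functions $G_{s_k}$ converge weakly in $L^2$ to a bounded function $G\ge0$. By Mazur's lemma, convex combinations of the tails of this sequence converge to $G$ in $L^2$. They also converge in $L^q$, because they are uniformly bounded and supported in $B_{5R}$. The corresponding combinations of the $f^{s_k}$ converge uniformly to $f$.

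By (F2), $G$ is a $q$-weak upper gradient of $f$. By (7) and convexity, $\int G^q\,d\mu\lesssim\delta P(R)$.

Lemma 3, applied at the Lebesgue points of $G^m$, gives $\operatorname{Lip}f\lesssim G$ a.e. On the open set $\{r<\rho<R\}$ we have $\operatorname{Lip}f=\operatorname{Lip}\rho$. Thus
$$\int_{\{r<\rho<R\}}(\operatorname{Lip}\rho)^q\,d\mu\lesssim\delta P(R).$$
Finally, apply this bound to the pair $(r-\varepsilon,r+\varepsilon)$ and let $\varepsilon\to0$. This shows that the sphere $\{\rho=r\}$ contributes nothing to the integral, and $(S_q)$ follows. ∎

## 5. Proofs of Theorems A and B

### Theorem A, part 1

The implication (a)⇒(b) is trivial.

**(c)⇒(a).** Let $p\ge q$. Since $\operatorname{Lip}\rho\le1$, the upper bound follows from (5) and $(S_q)$. For the lower bound, let $(r,R)$ be narrow. Apply (Cr) to the pair $(r-\delta,R+\delta)$, which has width $3\delta$, and then use Lemma 2(ii):
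$$\delta P(R)\lesssim\delta P(R+\delta)\lesssim\mu(\{D_{r-\delta,R+\delta}\le3K\delta\})\lesssim\delta^pC_p(r,R).$$

**(b)⇒(c).** Proposition 4 gives $(S_q)$. To prove (Cr), choose exponents with
$$\max\{q,Q\}<m<t<p.$$
Fix a thin pair with $R\le\theta R_0$, and write $D=D_{r,R}$. The function $f=\delta w_{r,R}$ has the $q$-weak upper gradient $G=(\operatorname{Lip}\rho)\chi_{A(r,R)}$.

For every $x$, the ball $B(x,2D(x))$ contains a point where $f=\delta$ and a point where $f=0$. Lemma 3 therefore gives
$$\delta/D(x)\lesssim\big(M(G^m)(x)\big)^{1/m}.$$
By the maximal theorem in $L^{t/m}$, the bound $G\le1$ and $(S_q)$,
$$\int_X(\delta/D)^t\,d\mu\lesssim\int G^t\,d\mu\le\int G^q\,d\mu\lesssim\delta P(R).$$
Combining this with the assumed lower bound and Lemma 1 yields
$$c\,\delta P(R)\le\delta^pC_p(r,R)\le\mu(\{D\le K\delta\})+CK^{t-p}\delta P(R),$$
where $c$ and $C$ do not depend on $K$, $r$ or $R$. Choosing $K$ with $CK^{t-p}\le c/2$ proves (Cr).

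### Theorem A, part 2

Condition (AD) implies $(S_q)$. So (Cr) implies $(E_p)$ for all $p\ge q$, by part 1.

Conversely, suppose that the lower bound in $(E_p)$ holds for some $p\ge1$. Lemma 1 with $t=0$, together with (AD), gives
$$c\,\delta P(R)\le\mu(\{D_{r,R}\le K\delta\})+CK^{-p}\delta P(R).$$
Taking $K$ large gives (Cr).

### Theorem A, part 3

Assume (V). The upper bound in $(E_p)$ follows from (5). For a narrow pair, apply (V) to $(R,R+\delta)$ and use Lemma 2(iii):
$$\delta P(R)\lesssim\mu(A(R,R+\delta))\lesssim\delta^pC_p(r,R).$$

Conversely, assume $(E_p)$. Then (5) gives $\mu(A(r,R))\gtrsim\delta P(R)$. For a narrow pair, Lemma 2(iii) applied to $(r-\delta,r)$ gives
$$\mu(A(r,R))\lesssim\delta^pC_p(r-\delta,r)\lesssim\delta P(r)\le2\delta P(R).$$
This completes the proof of Theorem A. ∎

### Theorem B

The upper bound in $(N_p)$ always holds, by (5).

Assume $(N_p)$. Lemma 1 with $t=0$ gives
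$$c\,\mu(A(r,R))\le\mu(\{D_{r,R}\le K\delta\})+K^{-p}\mu(A(r,R)),$$
which yields (1) for large $K$. Monotonicity of the capacity and (5) give (2):
$$\mu(A(r,R))\lesssim\delta^pC_p(R-\delta/2,R)\le2^p\mu(A(R-\delta/2,R)).$$

For the converses, let $(r,R)$ be narrow. If (1) holds, then by Lemma 2(ii),
$$\mu(A(r,R))\le\mu(A(r-\delta,R+\delta))\lesssim\mu(\{D_{r-\delta,R+\delta}\le3K\delta\})\lesssim\delta^pC_p(r,R).$$
If (2) holds and $X$ is a length space, then by Lemma 2(iii),
$$\mu(A(r,R))\le\mu(A(r,R+\delta))\lesssim\mu(A(R,R+\delta))\lesssim\delta^pC_p(r,R).$$
In both cases $(N_p)$ follows. ∎

## 6. General spaces

In this section $1<p<\infty$, and no global doubling or Poincaré inequality is assumed.

### Theorem C, part 1

For $0<a<b$ put
$$\Delta(a,b)=\Phi(b)-\Phi(a)-(b-a)^pC_p(a,b).$$
By (5), $\Delta\ge0$. The monotone function $\Phi$ is differentiable a.e. So it suffices to show, for all $T,\eta>0$, that the set
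$$N=\Big\{R\in(0,T):\limsup_{r\uparrow R}\frac{\Delta(r,R)}{R-r}>\eta\Big\}$$
is null.

Suppose that $N$ has outer measure $\ell>0$, and fix $n$. By Vitali's covering theorem there are finitely many disjoint intervals $[a_i,b_i]\subset(0,T)$, of lengths $\delta_i<1/n$, such that
$$\sum_i\delta_i>\ell/2,\qquad\Delta(a_i,b_i)>\eta\delta_i.$$
By the definition of $\Delta$, we can choose $u_i$ admissible for $(a_i,b_i)$ with
$$\delta_i^p\int g_{u_i}^p\,d\mu<\Phi(b_i)-\Phi(a_i)-\eta\delta_i .$$

Let $f=(T-\rho)_+$, so that $\int g_f^p\,d\mu=\Phi(T)$. Define
$$f_n=f+\sum_i\delta_i(u_i-w_{a_i,b_i})\in N^{1,p}(X).$$
On $A(a_i,b_i)$ we have $f_n=T-b_i+\delta_iu_i$. Outside these annuli, $f_n=f$. Hence $|f_n-f|\le1/n$, and by (F1),
$$\int g_{f_n}^p\,d\mu\le\Phi(T)-\eta\ell/2.$$
Since $L^p$ is reflexive, Mazur's lemma and (F2) give a $p$-weak upper gradient $G$ of $f$ with $\int G^p\,d\mu\le\Phi(T)-\eta\ell/2$. This contradicts the minimality of $g_f$.

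### Theorem C, part 2

We combine the classical series law for condensers with a covering argument. Consider finitely many disjoint intervals $[r_i,R_i]$ coming from thin pairs with $R_i\in[T,2T]$. They lie in $[T/2,2T]$. Let $\delta_i$ be their lengths and $L=\sum_i\delta_i$.

Suppose first that they all violate the upper bound in (3). By (5),
$$\mu(A(r_i,R_i))>\frac{10\,\delta_i\,\mu(B_{2T})}{\varepsilon T}.$$
Summing over $i$ gives $L\le\varepsilon T/10$.

Suppose instead that they all violate the lower bound. Let $\Lambda$ be the left side of (3), which is then positive. Choose $u_i$ admissible for $(r_i,R_i)$ with $\int g_{u_i}^p\,d\mu<\Lambda\delta_i^{1-p}$. The function $\sum_i(\delta_i/L)u_i$ is admissible for $(T/2,2T)$, and the gradients $g_{u_i}$ have disjoint supports. Thus
$$C_p(T/2,2T)\le\sum_i(\delta_i/L)^p\Lambda\delta_i^{1-p}=\Lambda L^{1-p}.$$
Again $L\le\varepsilon T/10$.

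By the $5r$-covering lemma, the union of all violating intervals of either kind has outer measure at most $\varepsilon T/2$. Let $N$ be the union of these two sets.

### Theorem C, part 3

Let $u$ be admissible for $(a,b)$, and let $s>b$. The Poincaré inequality on $B_s$ gives
$$\min\{\mu(B_a),\mu(A(b,s))\}\le\int_{B_s}|u-u_{B_s}|\,d\mu\le Cs\,\mu(B_s)^{1-1/p}\|g_u\|_{L^p}.\tag{8}$$
Take $a=T/2$, $b=2T$ and $s=2\tau T$. By the hypotheses, all three measures in (8) are comparable to $\mu(B_T)$. So $C_p(T/2,2T)\gtrsim\mu(B_T)/T^p$. Insert this into (3) and use doubling at $x_0$. ∎

### Blow-up of the capacity

The next statement is proved in [3, Proposition 5.1] under a $q$-Poincaré inequality at $x_0$ with $q<p$. The authors leave open whether $q=p$ suffices. It does.

**Proposition 5.** *Let $p>1$, let $X$ support a $p$-Poincaré inequality at $x_0$, and let $\mu(X\setminus B_R)>0$. Then $C_p(r,R)\to\infty$ as $r\uparrow R$. If also $\mu(\{\rho=R\})=0$, then $C_p(R,R')\to\infty$ as $R'\downarrow R$.*

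*Proof.* By (8) with $s$ large, $C_p(a,b)>0$ whenever $\mu(X\setminus B_b)>0$.

If the first claim fails, there are $r_k\uparrow R$ and functions $u_k$, admissible for $(r_k,R)$, with $g_{u_k}$ bounded in $L^p$. These gradients are supported on sets whose measures tend to $0$. Since $p>1$, they tend weakly to $0$. By Mazur's lemma, some convex combinations of the $u_k$ have arbitrarily small energy. These combinations are admissible for $(r_1,R)$, so $C_p(r_1,R)=0$, a contradiction.

For the second claim, argue in the same way with $R_k\downarrow R$. The extra hypothesis gives $\mu(A(R,R_k))\to0$, and it allows us to choose $R_1$ with $\mu(X\setminus B_{R_1})>0$. ∎

## 7. Examples

In all the examples $R_0=\infty$. We use the standard fact that an interval with a Muckenhoupt $A_q$ weight is doubling and supports a $q$-Poincaré inequality. Both properties are preserved by bi-Lipschitz maps.

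**Example 1 (no 1-Poincaré inequality and no corkscrews).** Let $\alpha>0$, $X=[-10,\infty)$, $x_0=0$ and
$$d\mu=\min\{1,\operatorname{dist}(t,\{3,-4\})\}^\alpha\,dt.$$
The weight is in $A_q$ for $q>1+\alpha$. Since $\max\{|R-3|,|R-4|\}\ge\frac12$, we have $2^{-\alpha}\le\frac d{dR}\mu(B_R)\le2$ a.e. So (V) holds, and Theorem A gives $(E_p)$ for all $p>1+\alpha$.

The corkscrew condition fails at the point $-10$. Moreover, for $1\le p\le1+\alpha$, a function can pass from $1$ to $0$ near $3$ and near $-4$ with arbitrarily small $p$-energy. Hence $C_p(\frac52,5)=0$ for these $p$. In particular, there is no 1-Poincaré inequality at $x_0$. This also shows that the range $p\ge q$ in Theorem A cannot be enlarged.

**Example 2 (the same, uniformly in the centre).** Glue a closed unit disc to a plane by identifying the centre of the disc with the origin. Use the length metric and the area measure. This space is Ahlfors 2-regular. It supports a $q$-Poincaré inequality for $q>2$, by Morrey's inequality on each sheet; compare the gluing construction in [9]. It supports no 1-Poincaré inequality, because the gluing point has zero 1-capacity and separates the space. The corkscrew condition fails on the rim of the disc.

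We claim that every sphere of radius $R$ has length comparable to $R$. The upper bound $4\pi R$ is clear, and so is the lower bound for centres in the plane. Let the centre lie in the disc, at distance $a$ from the gluing point.

- If $R\ge3a/2$, the part of the sphere in the plane has length $2\pi(R-a)\ge2\pi R/3$.
- If $R<3a/2$, the disc contains the arc of directions within angle $\arccos\frac34$ of the direction towards the gluing point.

Thus (V), and hence $(E_p)$ for every $p>2$, holds uniformly at all centres.

**Example 3 (annular decay is not necessary).** Let
$$X=[0,\infty)\cup\{e^{it}:0\le t\le1\}\subset\mathbf C,$$
with the Euclidean metric, length measure and $x_0=0$. This space is bi-Lipschitz equivalent to a tripod, so it is doubling and supports a 1-Poincaré inequality. The unit sphere has positive measure, so annular decay fails with every exponent.

However, $\operatorname{Lip}\rho=0$ a.e. on the arc, and $D_{r,R}=\delta$ on the segment $[r,R]$. Since $P(R)\simeq1$, conditions $(S_1)$ and (Cr) hold. So $(E_p)$ holds for all $p\ge1$, while $(N_p)$ fails.

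**Example 4 ((V) is not sufficient outside length spaces).** Let $h(t)=2+(t-2)|t-2|$ on $[1,3]$, and $h(t)=t$ elsewhere on $[0,\infty)$. Let $\psi(t)=\min\{1,(t-1)_+/2\}$. The curve $\Gamma=he^{i\psi}$ is bi-Lipschitz, since it is Lipschitz and
$$|\Gamma(t)-\Gamma(s)|\gtrsim|h(t)-h(s)|+|\psi(t)-\psi(s)|\ge|t-s|/2.$$
Let $X$ be its image with the Euclidean metric, let $x_0=0$, and let $\mu$ be the push-forward of $h'(t)\,dt$. The weight $h'\simeq\min\{1,|t-2|\}$ is in $A_q$ for $q>2$.

We have $\mu(B_R)=R$ for all $R$, so (V) and $(S_q)$ hold. But a test function that is linear in $t$ on $[2-\sqrt\varepsilon,2+\sqrt\varepsilon]$ gives
$$C_p(2-\varepsilon,2+\varepsilon)\lesssim\varepsilon^{1-p/2}=o(\varepsilon^{1-p}).$$
So $(E_p)$ fails for every $p$. Hence (Cr) cannot be omitted from Theorem A(1), and the length space assumption cannot be omitted from Theorem A(3).

Nor can $(S_q)$ be omitted. On $[0,\infty)$ with $x_0=0$, the $A_1$ weight $\max\{1,|t-1|^{-1/2}\}$ from [3, Example 3.3] satisfies (Cr) but not $(S_q)$.

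**Example 5 (a second question from [3]).** After their Example 7.1, the authors of [3] note that they have no counterexample to $(E_p)$ under (AD) that supports $q$-Poincaré inequalities for all $q>1$. Here is one. Let $X=[0,\infty)$, $x_0=0$ and $d\mu=w\,dt$, where
$$w(t)=\frac1{\log(e+1/|t-1|)}.$$
For a bounded interval $I\subset X$, put $\sigma=\sup_I|t-1|$. For $t\in I$,
$$\frac{\sup_Iw}{w(t)}\le1+\log\frac\sigma{|t-1|}.$$
Each positive power of the right side has Lebesgue average over $I$ bounded independently of $I$. It follows that $w\in A_q$ for all $q>1$, and that $\sup_Iw\lesssim\mu(I)/|I|$. The latter bound gives (AD) uniformly at every centre.

Nevertheless, (5) gives
$$C_p(1-\delta,1)\le\frac{\delta^{1-p}}{\log(e+1/\delta)},$$
so $(E_p)$ fails for every $p$.

**Example 6 (sharpness of Theorem C).** Let $X=[0,\infty)$ and $x_0=0$.

For $-1<\alpha<p-1$, the weight $|t-1|^\alpha$ is in $A_p$, and the limit in Theorem C(1) equals $|R-1|^\alpha$. Take $T=\frac34$. Any exceptional set of measure at most $\varepsilon T$ misses some radii within distance $\varepsilon$ of $1$. Letting $\alpha$ approach $p-1$ or $-1$ shows that neither power of $\varepsilon$ in Theorem C(3) can be improved.

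Next take the weight $1+\chi_F$, where $F$ is compact, nowhere dense and of positive measure. Weights of this kind appear in [8]. Every interval contains a subinterval disjoint from $F$, so $C_1(r,R)=1$ for all $0<r<R$. But $\Phi'=2$ a.e. on $F$. So Theorem C(1) fails for $p=1$.
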